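\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gfg}{\mathcal{G}_{\mathrm{fg}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\F}{F}

\begin{document}

\title{Continuous Friedman embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed each finitely generated group in a two-generator group, in a way that is continuous on the space of marked groups and sends isomorphic groups to isomorphic groups. This disproves a conjecture of Thomas and gives a purely group-theoretic proof of Friedman's embedding theorem. The embeddings are quasi-isometric, and the two-generator groups can be taken to be simple. We also give versions that preserve solvability and amenability, periodicity, or finite presentability, and we show that no functorial version preserves residual finiteness.
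\end{abstract}

\maketitle
\thispagestyle{empty}

\renewcommand*{\thetheorem}{\Alph{theorem}}
\section*{Introduction}

Higman, Neumann, and Neumann proved in \cite{HNN49} that every countable group $G$ embeds in a two-generator group. Their construction starts from a list of generators of $G$, and the isomorphism type of the result depends on the list. Thomas showed that this cannot be avoided: no Borel map assigns a finitely generated overgroup to each countable group in an isomorphism-invariant way~\cite{Thomas11a}.

The situation changes when $G$ is finitely generated. Let $\G_k$ be Grigorchuk's space of groups marked with $k$ generators~\cite{Grigorchuk84}, and let $\Gfg$ be the union of these spaces. We call $\varphi\colon\Gfg\to\G_2$ a \textit{Friedman map} if, for all $G,H\in\Gfg$,
\begin{enumerate}
\item $G$ embeds in $\varphi(G)$, and\smallskip
\item $G\cong H$ implies $\varphi(G)\cong\varphi(H)$.
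\end{enumerate}
Here embeddings and isomorphisms need not respect the markings. Friedman proved that a Borel map with these properties exists; see~\cite{Thomas11b}. His construction belongs to recursion theory, and uses nothing about $G$ except the Turing degree of its word problem. Thomas asked whether there is a purely group-theoretic construction. He proposed continuity as the test, and conjectured that no continuous map satisfies (1) and~(2), even with domain~$\G_3$ (see \cite{Thomas11a,Thomas11b}).

In this paper we disprove this conjecture. We construct four continuous Friedman maps, each of which is an invariant version of a classical embedding theorem. In Section~\ref{sec:simple} we prove:

\begin{restatable}{theorem}{simplethm}\label{thm:simple}
There is a continuous Friedman map $\varphi$ such that every $\varphi(G)$ is simple. Moreover, $G$ embeds quasi-isometrically in $\varphi(G)$, and the word problems of the two groups are truth-table equivalent.
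\end{restatable}

Embeddings in two-generator simple groups were first obtained by Goryushkin~\cite{Goryushkin74} and Schupp~\cite{Schupp76}. The groups in Theorem~\ref{thm:simple} are twisted Brin--Thompson groups. Their simplicity, their two-generation, and the quasi-isometric embedding are all due to Belk and Zaremsky~\cite{BZ22}, who use a theorem of Bleak, Elliott, and Hyde~\cite{BEH} for the first two. What we add is that the two generators can be chosen to vary continuously with~$G$.

Our other three constructions are functors on the category of all groups. The first is elementary, and a reader who only wants a counterexample to the conjecture can stop after Section~\ref{sec:solvable}.

\begin{restatable}{theorem}{solvablethm}\label{thm:solvable}
There is a continuous Friedman map $\varphi$ such that each $\varphi(G)$ has a normal subgroup that is a directed union of finite direct powers of $G$, with quotient $\BS(1,2)\wr\Z$. Moreover, $G$ embeds quasi-isometrically in $\varphi(G)$, and the word problems of the two groups reduce to each other in polynomial time.
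\end{restatable}

\begin{corollary}\label{cor:classes}
There is a continuous Friedman map that sends solvable groups of derived length $\ell$ to solvable groups of derived length at most $\ell+3$, and that preserves amenability, elementary amenability, torsion-freeness, and left-orderability.
\end{corollary}
\begin{proof}
The group $\BS(1,2)\wr\Z$ has a normal series with three torsion-free abelian factors. Finite direct powers and their directed unions do not increase the derived length. Each of the other four properties passes to directed unions and to extensions, so Theorem~\ref{thm:solvable} applies.
\end{proof}

Without the requirement of invariance, Neumann and Neumann obtained the bound $\ell+2$~\cite{NN59}, and Olshanskii and Osin obtained quasi-isometric embeddings that preserve solvability and amenability~\cite{OO13}. We use the Neumanns' device of placing generators sparsely in a wreath product. Ordinarily this produces a subgroup that depends on the generators. Our main observation is that, after a canonical enlargement of $G$, the same device produces the whole wreath product.

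The enlargement just mentioned uses a dilation of the line, which has infinite order. In Section~\ref{sec:periodic} we replace the dilation by a paradoxical decomposition of a periodic group. This gives an invariant form, for finitely generated groups, of the embedding theorem of Phillips~\cite{Phillips77}:

\begin{restatable}{theorem}{periodicthm}\label{thm:periodic}
There is a continuous Friedman map $\varphi$ such that $\varphi(G)$ is periodic whenever $G$ is. Moreover, $G$ embeds quasi-isometrically in $\varphi(G)$.
\end{restatable}

Friedman's map sends many non-isomorphic groups to the same group. In Section~\ref{sec:fp} we show that a continuous map can avoid this, while also preserving finite presentability.

\begin{restatable}{theorem}{fpthm}\label{thm:fp}
There is a continuous Friedman map $\varphi$ such that $\varphi(G)\cong\varphi(H)$ only if $G\cong H$. Moreover, $G$ embeds quasi-isometrically in $\varphi(G)$, and $\varphi(G)$ is finitely presented (respectively, of type\/~$\F_\infty$) if and only if $G$ is.
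\end{restatable}

In particular, the isomorphism relation on $\Gfg$ reduces continuously to the isomorphism relation on~$\G_2$. The groups in Theorem~\ref{thm:fp} are the labeled Thompson groups, which go back to~\cite{Thompson80}. We take their finiteness properties from work of Fournier-Facio, Wu, and Zaremsky~\cite{FWZ26}, and their classification up to isomorphism is due to Brothier~\cite{Brothier21}. Here again our contribution is the continuous choice of two generators.

Finally, Wilson proved that every countable residually finite group embeds in a two-generator residually finite group~\cite{Wilson80}. This theorem has no functorial version:

\begin{restatable}{theorem}{rfthm}\label{thm:rf}
Let $\Psi$ be a functor from finitely generated groups to groups, with natural homomorphisms $\iota_G\colon G\to\Psi(G)$. Suppose there is a $d$ such that every $\Psi(G)$ can be generated by $d$ elements. Then $\iota_G(G)$ lies in every finite index subgroup of $\Psi(G)$.
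\end{restatable}

A Friedman map need not come from a functor, so the following is left open.

\begin{question}
Is there a continuous Friedman map that preserves residual finiteness?
\end{question}

\numberwithin{theorem}{section}
\section{Marked groups}\label{sec:marked}

In this section we recall the topology on marked groups and give the criterion for continuity that we will use for Theorems~\ref{thm:solvable}, \ref{thm:periodic}, and~\ref{thm:fp}. Groups act on the left, and $[g,h]=ghg^{-1}h^{-1}$.

\subsection*{The spaces $\G_k$}
A \textit{$k$-marked group} is a group $G$ with a generating tuple $(g_1,\dots,g_k)$. We identify it with the kernel of the corresponding surjection $F_k\to G$, where $F_k$ is free of rank~$k$. The topology on the set $\G_k$ of $k$-marked groups is generated by the sets
\[
\{G\in\G_k\mid w=1\text{ in }G\}\qquad(w\in F_k)
\]
and their complements. This space is compact. A map $\varphi\colon\G_k\to\G_m$ is continuous if and only if, for each $w\in F_m$, the set of $G$ with $w=1$ in $\varphi(G)$ is clopen.

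Appending the identity to a generating tuple makes $\G_k$ a clopen subset of $\G_{k+1}$. The union $\Gfg$ is thus the topological disjoint union of the sets $\G_k\setminus\G_{k-1}$. Hence any family of continuous maps $\G_k\to\G_2$, compatible or not, yields a continuous map $\Gfg\to\G_2$.

\subsection*{Monomial functors}
Let $Y$ be a set and $G$ a group. The functions $\lambda\colon Y\to G$ that take finitely many values form a group, on which $\Sym(Y)$ acts by $(q\cdot\lambda)(y)=\lambda(q^{-1}y)$. Let $\Mon_Y(G)$ be the semidirect product. For $g\in G$ and $U\subseteq Y$, write $g_U$ for the function equal to $g$ on $U$ and to $1$ elsewhere, so that
\[
q\,g_U\,q^{-1}=g_{qU}.
\]
We abbreviate $g_{\{y\}}$ to $g_y$. A homomorphism $\theta\colon G\to H$ induces a homomorphism $\theta_*\colon\Mon_Y(G)\to\Mon_Y(H)$, given by $\lambda q\mapsto(\theta\circ\lambda)q$.

\begin{definition}
A \textit{monomial functor} consists of a set $Y$, a non-empty subset $I\subseteq Y$, and a subgroup $\Psi(G)\le\Mon_Y(G)$ for every group $G$, such that:
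\begin{enumerate}
\item $\theta_*(\Psi(G))\subseteq\Psi(H)$ for every $\theta\colon G\to H$, with equality if $\theta$ is surjective, and\smallskip
\item $g_I\in\Psi(G)$ for every $g\in G$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:criterion}
Let $\Psi$ be a monomial functor such that $\Psi(F_k)$ is two-generated for every~$k$. Then there is a continuous Friedman map sending each $G$ to a marking of $\Psi(G)$, and $g\mapsto g_I$ is a quasi-isometric embedding of $G$ in $\Psi(G)$.
\end{proposition}
\begin{proof}
Fix a generating pair for $\Psi(F_k)$. For $G\in\G_k$, the surjection $F_k\to G$ induces a surjection $\Psi(F_k)\to\Psi(G)$, and we mark $\Psi(G)$ with the image of this pair. Let $w\in F_2$, and let $\lambda q$ be its value in $\Psi(F_k)$. Then $w=1$ in $\Psi(G)$ if and only if $q=1$ and each of the finitely many values of $\lambda$ is trivial in~$G$. This is a clopen condition on $G$, so the marking is continuous. An isomorphism $G\to H$ induces an isomorphism $\Psi(G)\to\Psi(H)$, and $g\mapsto g_I$ is injective, so we have a Friedman map.

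For the last claim we adapt the quasi-retraction of \cite[Theorem~B]{BZ22}. Fix $y_0\in I$ and define $\rho\colon\Psi(G)\to G$ by $\rho(\lambda q)=\lambda(y_0)$. Then
\[
\rho(\lambda q\,\lambda'q')=\rho(\lambda q)\,\lambda'(q^{-1}y_0).
\]
If $\lambda'q'$ is a generator or the inverse of one, the last factor lies in a fixed finite subset of~$G$. Thus $\rho$ is Lipschitz for the word metrics. The homomorphism $g\mapsto g_I$ is also Lipschitz, and $\rho(g_I)=g$, so it is a quasi-isometric embedding.
\end{proof}

\subsection*{Wreath products}
For a group $B$ and a permutation group $W\le\Sym(\Omega)$, write
\[
B\wr_\Omega W=\Bigl(\bigoplus_\Omega B\Bigr)\rtimes W\le\Mon_\Omega(B).
\]
If $B\le\Mon_Y(G)$, then $B\wr_\Omega W$ is naturally a subgroup of $\Mon_{\Omega\times Y}(G)$, with the copy of $B$ at $\omega$ supported on $\{\omega\}\times Y$. So if $G\mapsto B(G)$ is a monomial functor, then so is $G\mapsto B(G)\wr_\Omega W$, with $I$ replaced by $\{\omega_0\}\times I$ for any fixed $\omega_0\in\Omega$.

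\section{Solvable groups}\label{sec:solvable}

In this section we prove Theorem~\ref{thm:solvable}. We first embed $G$ canonically in a group that is the normal closure of one element, and then take a wreath product with~$\Z$.

\subsection*{Step functions}
Realize the Baumslag--Solitar group $\BS(1,2)$ as the group of permutations of $\R$ generated by $a(y)=y+1$ and $s(y)=2y$. Let $I=[0,1)$, and define
\[
B(G)=\langle\, a,\ s,\ g_I\ (g\in G)\,\rangle\le\Mon_\R(G).
\]
This is a monomial functor. The images of $I$ under $\BS(1,2)$ are the intervals $[r,r+2^n)$ with $r\in\Z[1/2]$ and $n\in\Z$. Hence $B(G)=L(G)\rtimes\BS(1,2)$, where $L(G)$ consists of the functions that are constant on each of finitely many such intervals and trivial elsewhere. Note that $L(G)$ is a directed union of finite direct powers of~$G$.

The following computation is a finite version of Mather's swindle~\cite{Mather71}.

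\begin{lemma}\label{lem:weight}
The group $B(G)$ is the normal closure of $s$, and its commutator subgroup contains $a$ and every~$g_I$.
\end{lemma}
\begin{proof}
We have $sas^{-1}=a^2$, so $a=[s,a]$. Also,
\[
[s,g_I]=g_{[0,2)}\,g_{[0,1)}^{-1}=g_{[1,2)}=a\,g_I\,a^{-1}.
\]
So $a$ and $g_I$ lie both in the commutator subgroup and in the normal closure of~$s$.
\end{proof}

\subsection*{Two generators}
Let $t$ be the standard generator of $\Z$ in $B\wr\Z$, so that $(tft^{-1})(n)=f(n-1)$ for $f\in\bigoplus_\Z B$.

\begin{lemma}\label{lem:sparse}
Let $B=\langle s,b_1,\dots,b_m\rangle$ be the normal closure of $s$, and suppose that $b_1,\dots,b_m\in[B,B]$. Define $f\colon\Z\to B$ by
\[
f(0)=s,\qquad f(2^j-1)=b_j\quad(1\le j\le m),
\]
and $f(n)=1$ for all other $n$. Then $t$ and $f$ generate $B\wr\Z$.
\end{lemma}
\begin{proof}
Let $H=\langle t,f\rangle$, and let $N=\{b\in B\mid b_{\{0\}}\in H\}$. For $0\le j\le m$ put $n_j=2^j-1$ and $f_j=t^{-n_j}ft^{n_j}$, so that $f_j(n)=f(n+n_j)$. The values $f_j(0)$ generate $B$. Conjugating by the $f_j^{\pm1}$ therefore shows that $N$ is normal in~$B$.

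Let $j\ge1$. If $n$ lies in the supports of both $f_0$ and $f_j$, then $n=n_i$ and $n+n_j=n_l$ for some $i<l$. Thus $2^l-2^i=2^j-1$ is odd, which forces $i=0$ and $n=0$. It follows that $[f_0,f_j]=[s,b_j]_{\{0\}}$, so $[s,b_j]\in N$.

The image of $s$ in $B/N$ is now central, and its normal closure is all of $B/N$. So $B/N$ is cyclic, and $N$ contains $[B,B]$. In particular $N$ contains each $b_j$. Conjugating by powers of $t$ gives $(b_j)_{\{n_j\}}\in H$, and cancelling these factors from $f$ gives $s\in N$. Hence $N=B$ and $H=B\wr\Z$.
\end{proof}

\solvablethm*
\begin{proof}
Let $\Psi(G)=B(G)\wr\Z$. If $g_1,\dots,g_k$ generate $G$, then by Lemma~\ref{lem:weight} we can apply Lemma~\ref{lem:sparse} to the generators $s,a,(g_1)_I,\dots,(g_k)_I$ of $B(G)$. So $\Psi(G)=\langle t,f\rangle$, and Proposition~\ref{prop:criterion} gives the Friedman map and the quasi-isometric embedding. The required normal subgroup is $\bigoplus_\Z L(G)$.

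The word problem of $G$ reduces to that of $\Psi(G)$ by substituting a word for each generator. For the other direction, write $f=\lambda_0q_0$ in $\Mon_{\Z\times\R}(G)$. Here $\lambda_0$ takes the values $g_1,\dots,g_k$ on $k$ disjoint unit intervals and is trivial elsewhere. A word of length $n$ in $t$ and $f$ evaluates to an element $\lambda q$, where $\lambda$ is a product of at most $n$ translates of $\lambda_0^{\pm1}$. The element $q$ is described by an integer and $O(n)$ affine maps, and each translate is supported on $k$ intervals. All the coefficients and endpoints are dyadic rationals with $O(n)$ binary digits, and they can be computed in polynomial time. The endpoints cut out at most $2kn$ bounded intervals, on each of which $\lambda$ is given by a word of length at most $n$ in the~$g_i$. The original word is trivial if and only if $q=1$ and all of these words are trivial in~$G$.
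\end{proof}

\section{Periodic groups}\label{sec:periodic}

In this section we prove Theorem~\ref{thm:periodic}. We first embed $G$ canonically in a perfect group, and then take a wreath product with a fixed periodic permutation group. Both steps use the following lemma.

\begin{lemma}\label{lem:kernel}
Let $B=\langle b_1,\dots,b_m\rangle$, and let $W\le\Sym(\Omega)$ be $2$-transitive, with $|\Omega|\ge3$. For each $i$ choose distinct $\omega_i,\omega_i'\in\Omega$. Then $W$ and the elements $(b_i)_{\omega_i}(b_i)_{\omega_i'}^{-1}$ generate the kernel of the homomorphism $B\wr_\Omega W\to B/[B,B]$ that multiplies the coordinates.
\end{lemma}
\begin{proof}
Let $H$ be the subgroup they generate, which lies in the kernel. By $2$-transitivity, $H$ contains $(b_i)_\omega(b_i)_{\omega'}^{-1}$ for all $\omega\ne\omega'$. Fix $\omega$. Conjugating by these elements shows that $\{b\in B\mid b_\omega\in H\}$ is normal in $B$. It contains each $[b_i,b_j]$, since
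\[
\bigl[(b_i)_\omega(b_i)_{\omega'}^{-1},\ (b_j)_\omega(b_j)_{\omega''}^{-1}\bigr]=[b_i,b_j]_\omega
\]
for distinct $\omega,\omega',\omega''$. Hence $H$ contains $\bigoplus_\Omega[B,B]$. We may therefore assume that $B$ is abelian, and then the elements $(b_i)_\omega(b_i)_{\omega'}^{-1}$ generate the group of finitely supported functions whose values have product~$1$.
\end{proof}

\subsection*{A paradoxical decomposition}
Fix a prime $p\ge665$, and let $R=\langle x,y\rangle$ be the free Burnside group of rank two and exponent~$p$. Adian proved that $R$ is non-amenable~\cite{Adian82}, and by Kostrikin's theorem $R$ has a smallest finite index subgroup $Q$~\cite{Kostrikin90}. The group $Q$ is finitely generated, periodic, and non-amenable. It is perfect, since $[Q,Q]$ has finite index.

By Tarski's theorem (see~\cite{Wagon85}), there are a partition $Q=A_1\sqcup\dots\sqcup A_r$ and elements $q_1,\dots,q_r\in Q$ such that the sets $q_jA_j$ cover each point of $Q$ exactly twice. Let $J$ be the augmentation ideal of $\Z Q$, and consider the $\Z Q$-module
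\[
M=J\cdot\mathbf 1_{A_1}+\dots+J\cdot\mathbf 1_{A_r}
\]
of integer-valued functions on $Q$, where $\mathbf 1_A$ is the indicator function of $A$. It has the following properties:
\begin{enumerate}
\item $M$ is finitely generated, since $J$ is a finitely generated left ideal.\smallskip
\item $JM=M$, since $J/J^2\cong Q/[Q,Q]$ is trivial.\smallskip
\item $M$ contains the constant function $\mathbf 1_Q=\sum_j(q_j-1)\cdot\mathbf 1_{A_j}$.
\end{enumerate}
The identity in (3) is the one that underlies the homological characterization of non-amenability by Block and Weinberger~\cite{BW92}.

\subsection*{A perfect overgroup}
Given a group $G$, let $K=G\wr\Alt(5)$, for the action on $\{1,\dots,5\}$, and identify $G$ with the first coordinate. Let $P$ be the normal closure of $\Alt(5)$ in~$K$. This group is perfect, since it is generated by perfect subgroups. It contains $(g,g^{-1},1,1,1)$ for all $g\in G$, and it lies in the kernel of $K\to G/[G,G]$. If $G$ is finitely generated, Lemma~\ref{lem:kernel} shows that $P$ equals this kernel and is finitely generated.

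Let $\A$ be the Boolean algebra of subsets of $Q$ generated by the left translates of the~$A_j$. Write $K^\A$ for the group of functions $Q\to K$ that take finitely many values and have level sets in $\A$, and define $P^\A$ similarly. For $g\in G$ and $\mu\in M$, let $g^\mu\in K^\A$ be the function $q\mapsto g^{\mu(q)}$. Now define
\[
E(G)=\langle\, Q,\ P^\A,\ g^\mu\ (g\in G,\ \mu\in M)\,\rangle\le K^\A\rtimes Q\le\Mon_{Q\times\{1,\dots,5\}}(G).
\]
A surjection $G\to H$ carries these generators onto the corresponding generators of $E(H)$. By (3), the group $E(G)$ contains $g_I$ for $I=Q\times\{1\}$. Thus $E$ is a monomial functor.

\begin{proposition}\label{prop:perfect}
If $G$ is finitely generated, then $E(G)$ is finitely generated and perfect. If $G$ is periodic, then so is $E(G)$.
\end{proposition}
\begin{proof}
The groups $Q$ and $P^\A$ are perfect. The map $\mu\mapsto g^\mu$ is a homomorphism, and $g^{(q-1)\cdot\mu}=[q,g^\mu]$. So by (2) every $g^\mu$ is a product of commutators, and $E(G)$ is perfect.

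For $U\in\A$ let $P_U=\{b_U\mid b\in P\}$. Choose generators $g_1,\dots,g_k$ of $G$ and module generators $\mu_1,\dots,\mu_n$ of $M$. Let $H$ be generated by $Q$, the groups $P_{A_j}$, and the elements $g_i^{\mu_l}$. Then $H$ is finitely generated, and we claim that $H=E(G)$.

Consider the family of all $U\in\A$ with $P_U\le H$. It contains the translates of the $A_j$ and is closed under disjoint unions. So it contains $Q$, and is therefore closed under complements. It is also closed under intersections, because $P$ is perfect and hence $[P_U,P_{U'}]=P_{U\cap U'}$. The family is thus all of $\A$, and $P^\A\le H$. Since $K/P$ is abelian, we have $(gh)^\mu\equiv g^\mu h^\mu$ modulo the normal subgroup $P^\A$. We also have $q\,g^\mu q^{-1}=g^{q\cdot\mu}$. It follows that $H$ contains every $g^\mu$, which proves the claim.

Finally, if $G$ is periodic then so are $K$, $K^\A$, and $K^\A\rtimes Q$.
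\end{proof}

\subsection*{Two generators}
Let $\Omega=R/\langle x\rangle\sqcup\{\infty_1,\infty_2\}$, where $R$ fixes the two extra points. This is an infinite set. Let $W\le\Sym(\Omega)$ be generated by the image of $R$ and the group $\Alt(\Omega)$ of finitely supported even permutations. Since $\Alt(\Omega)$ is locally finite and normal, $W$ is periodic.

\begin{proposition}\label{prop:periodicwreath}
If $B$ is finitely generated and perfect, then $B\wr_\Omega W$ is two-generated.
\end{proposition}
\begin{proof}
Let $b_1,\dots,b_m$ generate $B$, and choose distinct primes $p_1,\dots,p_m$ other than $2$, $3$, and~$p$. Let $o\in\Omega$ be the trivial coset, and let $d_0$ be the $3$-cycle $(o\ \infty_1\ \infty_2)$. It commutes with~$x$.

The orbits of $\langle x\rangle$ outside the support of $d_0$ have size $1$ or $p$, so infinitely many of them have the same size. From these choose disjoint collections of $p_1,\dots,p_m$ orbits. Let $d_i$ be a permutation of order $p_i$ that commutes with $x$, permutes the orbits in the $i$th collection cyclically, and fixes all other points. Let $O_i$ be one of those orbits, and put
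\[
d_i'=(b_i)_{O_i}\,d_i\,(b_i)_{O_i}^{-1},\qquad z=x\,d_0\,d_1'\cdots d_m'.
\]
We show that $H=\langle y,z\rangle$ is the whole group.

The factors of $z$ commute and have pairwise coprime orders, so each of them is a power of~$z$. Thus $H$ contains $d_0$ and the image of $R$. It therefore contains $(\omega\ \infty_1\ \infty_2)$ for every $\omega\in R/\langle x\rangle$. These cycles generate $\Alt(\Omega)$, so $W\le H$.

Each $d_i$ has odd order and finite support, so it lies in $W$. Hence $H$ contains
\[
e_i=d_i'd_i^{-1}=(b_i)_{O_i}(b_i)_{d_iO_i}^{-1}.
\]
Choose $\omega\in O_i$ and distinct $\omega',\omega''\notin O_i\cup d_iO_i$. Then $[(\omega\ \omega'\ \omega''),e_i]=(b_i)_{\omega'}(b_i)_\omega^{-1}$ lies in $H$. Since $B$ is perfect, Lemma~\ref{lem:kernel} gives $H=B\wr_\Omega W$.
\end{proof}

\periodicthm*
\begin{proof}
Consider the monomial functor $\Psi(G)=E(G)\wr_\Omega W$. By Propositions~\ref{prop:perfect} and~\ref{prop:periodicwreath}, each $\Psi(F_k)$ is two-generated, so Proposition~\ref{prop:criterion} applies. If $G$ is periodic, then $\Psi(G)$ is an extension of two periodic groups, $\bigoplus_\Omega E(G)$ and $W$, and so is periodic.
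\end{proof}

\section{Finitely presented groups}\label{sec:fp}

In this section we prove Theorem~\ref{thm:fp}. Let $\C=\{0,1\}^\omega$. A \textit{cone} is the set of sequences in $\C$ with a given finite prefix. Thompson's group $V$ consists of the homeomorphisms of $\C$ that act by a prefix replacement on each cone of some finite partition into cones. Given two ordered partitions of $\C$ into the same number of non-empty clopen sets, some element of $V$ takes the first to the second.

The \textit{labeled Thompson group} of $G$ is
\[
V(G)=C(G)\rtimes V\le\Mon_\C(G),
\]
where $C(G)$ is the group of locally constant functions $\C\to G$. This is a monomial functor, with $I=\C$. We use the following known results:
\begin{enumerate}
\item Every proper normal subgroup of $V(G)$ lies in $C(G)$.\smallskip
\item $V(G)$ is finitely presented (respectively, of type $\F_\infty$) if and only if $G$ is.\smallskip
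\item Every non-trivial element of $V$ belongs to a generating pair~\cite{DH20}.\smallskip
\item Every automorphism of $V$ is conjugation by a homeomorphism of $\C$.
\end{enumerate}
The first two are \cite[Theorems~A and~B]{FWZ26}, applied to the action of $G$ on a point. The last is a case of Rubin's theorem~\cite{Rubin89}; see also~\cite{Brin04}.

\begin{proposition}\label{prop:Vtwo}
If $G$ is finitely generated, then $V(G)$ is two-generated.
\end{proposition}
\begin{proof}
Let $x\in V$ be the involution that exchanges the prefixes $00$ and $01$. By (3) there is a $y$ with $V=\langle x,y\rangle$. Let $g_1,\dots,g_k$ generate $G$, and choose distinct odd primes $p_1,\dots,p_k$. Choose elements $d_1,\dots,d_k\in V$ with disjoint supports inside the cone with prefix~$1$, where $d_i$ has order $p_i$ and cyclically permutes $p_i$ disjoint cones. Let $U_i$ be one of these cones, and put
\[
d_i'=(g_i)_{U_i}\,d_i\,(g_i)_{U_i}^{-1},\qquad z=x\,d_1'\cdots d_k',\qquad H=\langle y,z\rangle.
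\]
Each factor of $z$ is again a power of $z$. So $H$ contains $V$ and the elements $d_i'd_i^{-1}=(g_i)_{U_i}(g_i)_{d_iU_i}^{-1}$.

Fix $g=g_i$. Conjugating by $V$ shows that $g_Ug_{U'}^{-1}\in H$ whenever $U$ and $U'$ are disjoint non-empty clopen sets that do not cover $\C$. Given a proper non-empty clopen set $U$, choose disjoint non-empty clopen sets $U'$ and $U''$ in its complement with $U\cup U'\cup U''\ne\C$. Then
\[
g_U=\bigl(g_{U\cup U'}\,g_{U''}^{-1}\bigr)\bigl(g_{U'}\,g_{U''}^{-1}\bigr)^{-1}\in H.
\]
These elements generate $C(G)$, so $H=V(G)$.
\end{proof}

The next statement is a special case of Brothier's classification~\cite{Brothier21}. We include a short proof.

\begin{lemma}\label{lem:recover}
If $V(G)\cong V(H)$, then $G\cong H$.
\end{lemma}
\begin{proof}
For $\kappa\in\C$, let $V_\kappa\le V$ be the group of elements that fix a neighborhood of $\kappa$ pointwise. Let $N_\kappa(G)$ be the group of all $\lambda v\in V(G)$ with $\lambda(\kappa)=1$ and $v\in V_\kappa$. Evaluation at $\kappa$ gives
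\[
\bigl(C(G)\rtimes V_\kappa\bigr)\big/N_\kappa(G)\cong G.
\]
We claim that $N_\kappa(G)$ is the smallest normal subgroup of $C(G)\rtimes V_\kappa$ that maps onto $V_\kappa$.

Let $N$ be any such subgroup, let $g\in G$, and let $U$ be a non-empty clopen set with $\kappa\notin U$. Given a non-empty clopen set $U'$ disjoint from $U$ and not containing $\kappa$, we can find $n\in N$ whose image in $V_\kappa$ takes $U$ to $U'$. If $h,h'\in V(G)$ are supported on $U$, meaning that both their labels and their underlying homeomorphisms are trivial outside $U$, then $nh^{-1}n^{-1}$ is supported on $U'$. Therefore
\[
[h,h']=\bigl[[h,n],h'\bigr]\in N.
\]
The elements of $V$ supported on $U$ form a copy of the perfect group $V$. So $N$ contains all of them, and as $U$ is arbitrary, $V_\kappa\le N$. Now choose $v\in V_\kappa$ with $vU'=U\cup U'$. Then $g_U=[v,g_{U'}]\in N$. The elements $g_U$ and the group $V_\kappa$ generate $N_\kappa(G)$, which proves the claim.

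By (1), an isomorphism $V(G)\to V(H)$ takes $C(G)$ to $C(H)$, and so it induces an automorphism of $V$. By (4), this automorphism takes $V_\kappa$ to some $V_{\kappa'}$. Hence the isomorphism takes $C(G)\rtimes V_\kappa$ to $C(H)\rtimes V_{\kappa'}$, and by the claim it takes $N_\kappa(G)$ to $N_{\kappa'}(H)$. Passing to quotients gives $G\cong H$.
\end{proof}

\fpthm*
\begin{proof}
By Proposition~\ref{prop:Vtwo}, we can apply Proposition~\ref{prop:criterion} to $G\mapsto V(G)$. The remaining statements are Lemma~\ref{lem:recover} and~(2).
\end{proof}

\section{Simple groups}\label{sec:simple}

In this section we prove Theorem~\ref{thm:simple}. Proposition~\ref{prop:criterion} is of no use here, since the groups we need cannot all be quotients of one simple group. Instead we construct a continuous marking with more than two generators, and then reduce their number by compactness.

\begin{lemma}\label{lem:remark}
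Let $\varphi\colon\G_k\to\G_m$ be continuous, and suppose that each group $\varphi(G)$ can be generated by two elements. Then there is a continuous map $\varphi'\colon\G_k\to\G_2$ with $\varphi'(G)\cong\varphi(G)$ for all~$G$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_m$ be the basis of $F_m$. Given $G$, choose $u_1,u_2\in F_m$ and $w_1,\dots,w_m\in F_2$ such that $x_j=w_j(u_1,u_2)$ in $\varphi(G)$ for all~$j$. By continuity, the same $m$ relations hold in $\varphi(H)$ for all $H$ in a clopen neighborhood of $G$. On this neighborhood $(u_1,u_2)$ is a generating pair, and it defines a continuous map to $\G_2$. Finitely many such neighborhoods cover $\G_k$. Shrinking them to a clopen partition gives $\varphi'$.
\end{proof}

\subsection*{The groups}
Let $G$ be a countable group. Let it act on $S=G\sqcup\{*\}$ by left multiplication on $G$, fixing~$*$. Recall that Brin's group $2V$ consists of the homeomorphisms of $\C^2$ that are locally given by a prefix replacement in each coordinate. It is finitely generated~\cite{Brin04}. We consider three kinds of homeomorphisms of $\C^S$:
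\begin{enumerate}
\item For $g\in G$, let $\tau_g(\kappa)(s)=\kappa(g^{-1}s)$.\smallskip
\item For $g\in G$, let $\sigma_g(\kappa)=\tau_g(\kappa)$ if $\kappa(*)$ begins with $1$, and $\sigma_g(\kappa)=\kappa$ otherwise.\smallskip
\item For $v\in 2V$ and $h\in G$, let $v^{(h)}$ apply $v$ to the pair $(\kappa(*),\kappa(h))$ and leave the other coordinates unchanged.
\end{enumerate}
Let $\Phi(G)$ be the group generated by all the $\tau_g$, $\sigma_g$, and $v^{(1)}$. Its isomorphism type depends only on that of~$G$. By \cite[Corollary~3.3]{BZ22}, applied to the star graph on $S$ with center $*$, it is the twisted Brin--Thompson group $SV_G$. The following is therefore a case of \cite[Theorems~B and~3.4]{BZ22}.

\begin{theorem}[Belk--Zaremsky]\label{thm:BZ}
The group $\Phi(G)$ is simple. If $G$ is finitely generated, then $\Phi(G)$ is two-generated and $g\mapsto\tau_g$ is a quasi-isometric embedding.
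\end{theorem}

Fix generators $v_1,\dots,v_r$ of $2V$, and let $m=r+2k$. For $G\in\G_k$ with marking $(g_1,\dots,g_k)$, the \textit{standard marking} of $\Phi(G)$ consists of the $m$ elements $v_j^{(1)}$, $\tau_{g_i}$, and~$\sigma_{g_i}$.

\subsection*{Continuity}
The homeomorphism $\tau_g$ may move infinitely many coordinates. To see that relations are nevertheless determined locally, we leave the coordinates in place and move a pointer instead. Let $F_m$ act on $\C^S\times G$, with the letters for $v_j^{(1)}$ and $\tau_{g_i}$ acting by
\[
(\kappa,h)\mapsto\bigl(v_j^{(h)}(\kappa),h\bigr)\qquad\text{and}\qquad(\kappa,h)\mapsto(\kappa,hg_i^{-1})
\]
respectively. The letter for $\sigma_{g_i}$ acts by the second formula if $\kappa(*)$ begins with $1$, and fixes $(\kappa,h)$ otherwise. The map
\[
\pi\colon\C^S\times G\to\C^S,\qquad\pi(\kappa,h)=\tau_{h^{-1}}(\kappa),
\]
is $F_m$-equivariant. Indeed, $v^{(1)}\tau_{h^{-1}}=\tau_{h^{-1}}v^{(h)}$ and $\tau_g\tau_{h^{-1}}=\tau_{(hg^{-1})^{-1}}$, and $\tau_{h^{-1}}$ does not change the coordinate~$*$.

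\begin{lemma}\label{lem:pointer}
A word $w\in F_m$ is trivial in $\Phi(G)$ if and only if it fixes $(\kappa,1)$ for every $\kappa\in\C^S$.
\end{lemma}
\begin{proof}
If $w$ fixes every $(\kappa,1)$, then it acts trivially on $\C^S$ by equivariance. Conversely, suppose that $w=1$ in $\Phi(G)$, and write $w(\kappa,1)=(\kappa',h)$. Then $\tau_{h^{-1}}(\kappa')=\kappa$, and in particular $\kappa'(h)=\kappa(1)$. Note that $h$ is a locally constant function of $\kappa$, and that $\kappa'(h)$ is obtained from $\kappa(h)$ by replacing a finite prefix.

Suppose that $h\ne1$ for some $\kappa$. Without changing $h$, we can perturb $\kappa$ so that $\kappa(1)$ is eventually $0$ and $\kappa(h)$ is eventually $1$. This contradicts $\kappa'(h)=\kappa(1)$. So $h=1$, and hence $\kappa'=\kappa$.
\end{proof}

\begin{proposition}\label{prop:local}
There is an algorithm that, given a word $w\in F_m$ of length $n$ and the list of words of length at most $2n$ that are trivial in $G\in\G_k$, decides whether $w=1$ in $\Phi(G)$. In particular, the standard marking defines a continuous map $\G_k\to\G_m$.
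\end{proposition}
\begin{proof}
Apply the letters of $w$ to $(\kappa,1)$ one at a time. The pointer stays in the ball $D$ of radius $n$ about the identity of $G$, and only the coordinates in $D\cup\{*\}$ are read or changed. The given list tells us which words of length at most $n$ represent the same element of~$G$. It therefore determines $D$ and the effect of each move of the pointer.

Choose $c\ge1$ so that each $v_j^{\pm1}$ acts by replacing the first $c$ digits of each of its two coordinates with finite words that depend only on those $2c$ digits. Assign a prefix of length $cn$ to each coordinate in $D\cup\{*\}$, and leave the tails unspecified. A single letter shortens a prefix by at most $c$ digits. So we can apply all $n$ letters without reading the tails, and we obtain a final pointer and a final prefix in each coordinate.

The word $w$ fixes $(\kappa,1)$ for all $\kappa$ with the assigned prefixes if and only if the final pointer is $1$ and the final prefixes equal the assigned ones. There are finitely many assignments to check, so Lemma~\ref{lem:pointer} completes the proof.
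\end{proof}

\simplethm*
\begin{proof}
By Proposition~\ref{prop:local} and Theorem~\ref{thm:BZ}, we can apply Lemma~\ref{lem:remark} to the standard marking on each $\G_k$. This gives a continuous map $\varphi\colon\Gfg\to\G_2$ with $\varphi(G)\cong\Phi(G)$. It is a Friedman map, and Theorem~\ref{thm:BZ} gives simplicity and the quasi-isometric embedding. Proposition~\ref{prop:local} is a truth-table reduction of the word problem of $\Phi(G)$ to that of $G$, and the embedding gives a reduction in the other direction.
\end{proof}

\section{Finite quotients}\label{sec:rf}

We end with the obstruction to preserving residual finiteness, which comes from counting homomorphisms to a finite group.

\rfthm*
\begin{proof}
Suppose not. Then there are an element $g\in G$ and a homomorphism $\theta\colon\Psi(G)\to T$ to a finite group with $\theta(\iota_G(g))\ne1$. Let $n\ge1$, and for $1\le j\le n$ let $\pi_j\colon G^n\to G$ and $\varepsilon_j\colon G\to G^n$ be the $j$th projection and inclusion. Put
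\[
\theta_j=\theta\circ\Psi(\pi_j)\colon\Psi(G^n)\to T.
\]
By naturality,
\[
\theta_j\bigl(\iota_{G^n}(\varepsilon_i(g))\bigr)=\theta\bigl(\iota_G(\pi_j\varepsilon_i(g))\bigr),
\]
and this is non-trivial exactly when $i=j$. So $\theta_1,\dots,\theta_n$ are distinct. But $\Psi(G^n)$ is generated by $d$ elements, and therefore has at most $|T|^d$ homomorphisms to $T$. Taking $n>|T|^d$ gives a contradiction.
\end{proof}

\begin{thebibliography}{HNN49}

\bibitem[Adi82]{Adian82}
S.~I. Adian.
\newblock Random walks on free periodic groups.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 46:1139--1149, 1982.

\bibitem[BEH20]{BEH}
C.~Bleak, L.~Elliott, and J.~Hyde.
\newblock Sufficient conditions for a group of homeomorphisms of the Cantor set to be two generated.
\newblock arXiv:2008.04791.

\bibitem[Bri04]{Brin04}
M.~G. Brin.
\newblock Higher dimensional Thompson groups.
\newblock {\em Geom. Dedicata}, 108:163--192, 2004.

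\bibitem[Bro21]{Brothier21}
A.~Brothier.
\newblock Classification of Thompson related groups arising from Jones' technology~II.
\newblock {\em Bull. Soc. Math. France}, 149:663--725, 2021.

\bibitem[BW92]{BW92}
J.~Block and S.~Weinberger.
\newblock Aperiodic tilings, positive scalar curvature and amenability of spaces.
\newblock {\em J. Amer. Math. Soc.}, 5:907--918, 1992.

\bibitem[BZ22]{BZ22}
J.~Belk and M.~C.~B. Zaremsky.
\newblock Twisted Brin--Thompson groups.
\newblock {\em Geom. Topol.}, 26:1189--1223, 2022.

\bibitem[DH20]{DH20}
C.~Donoven and S.~Harper.
\newblock Infinite $\frac32$-generated groups.
\newblock {\em Bull. Lond. Math. Soc.}, 52:657--673, 2020.

\bibitem[FWZ26]{FWZ26}
F.~Fournier-Facio, X.~Wu, and M.~C.~B. Zaremsky.
\newblock Abstract twisted Brin--Thompson groups.
\newblock arXiv:2603.24687.

\bibitem[Gor74]{Goryushkin74}
A.~P. Goryushkin.
\newblock Imbedding of countable groups in 2-generated simple groups.
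\newblock {\em Math. Notes}, 16:725--727, 1974.

\bibitem[Gri84]{Grigorchuk84}
R.~I. Grigorchuk.
\newblock Degrees of growth of finitely generated groups and the theory of invariant means.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 48:939--985, 1984.

\bibitem[HNN49]{HNN49}
G.~Higman, B.~H. Neumann, and H.~Neumann.
\newblock Embedding theorems for groups.
\newblock {\em J. London Math. Soc.}, 24:247--254, 1949.

\bibitem[Kos90]{Kostrikin90}
A.~I. Kostrikin.
\newblock {\em Around Burnside}.
\newblock Springer, Berlin, 1990.

\bibitem[Mat71]{Mather71}
J.~N. Mather.
\newblock The vanishing of the homology of certain groups of homeomorphisms.
\newblock {\em Topology}, 10:297--298, 1971.

\bibitem[NN59]{NN59}
B.~H. Neumann and H.~Neumann.
\newblock Embedding theorems for groups.
\newblock {\em J. London Math. Soc.}, 34:465--479, 1959.

\bibitem[OO13]{OO13}
A.~Yu. Olshanskii and D.~V. Osin.
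\newblock A quasi-isometric embedding theorem for groups.
\newblock {\em Duke Math. J.}, 162:1621--1648, 2013.

\bibitem[Phi77]{Phillips77}
R.~E. Phillips.
\newblock Embedding methods for periodic groups.
\newblock {\em Proc. London Math. Soc. (3)}, 35:238--256, 1977.

\bibitem[Rub89]{Rubin89}
M.~Rubin.
\newblock On the reconstruction of topological spaces from their groups of homeomorphisms.
\newblock {\em Trans. Amer. Math. Soc.}, 312:487--538, 1989.

\bibitem[Sch76]{Schupp76}
P.~E. Schupp.
\newblock Embeddings into simple groups.
\newblock {\em J. London Math. Soc. (2)}, 13:90--94, 1976.

\bibitem[Tho11a]{Thomas11a}
S.~Thomas.
\newblock A descriptive view of combinatorial group theory.
\newblock {\em Bull. Symbolic Logic}, 17:252--264, 2011.

\bibitem[Tho11b]{Thomas11b}
S.~Thomas.
\newblock The Friedman embedding theorem.
\newblock {\em J. Algebra}, 332:187--194, 2011.

\bibitem[Tho80]{Thompson80}
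R.~J. Thompson.
\newblock Embeddings into finitely generated simple groups which preserve the word problem.
\newblock In {\em Word Problems II}, pages 401--441. North-Holland, Amsterdam, 1980.

\bibitem[Wag85]{Wagon85}
S.~Wagon.
\newblock {\em The Banach--Tarski Paradox}.
\newblock Cambridge University Press, Cambridge, 1985.

\bibitem[Wil80]{Wilson80}
J.~S. Wilson.
\newblock Embedding theorems for residually finite groups.
\newblock {\em Math. Z.}, 174:149--157, 1980.

\end{thebibliography}

\end{document}
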